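\documentclass[reqno]{amsart}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\calF}{\mathcal F}
\newcommand{\pdisc}{\operatorname{pdisc}}
\newcommand{\mem}{\operatorname{mem}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\diag}{\operatorname{diag}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title{The strong Koml\'os bound for random vectors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The prefix discrepancy of a sequence of $T$ vectors in $\RR^n$ is the least bound, in the maximum norm, that one choice of signs can impose on all partial sums. For unit vectors it is $O(\sqrt{\log T})$ by a theorem of Banaszczyk. The strong Koml\'os conjecture, which predicted a constant bound, was recently disproved.

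We prove that the length $T$ in Banaszczyk's bound can be replaced by a dimension--free quantity, the \emph{memory} of the sequence. We deduce that the strong Koml\'os bound holds at every polynomial horizon for all independent vectors whose laws are invariant under signed permutations. For this class the polynomial range is optimal. For uniformly random $d$--sparse binary vectors we obtain the sharp order $\Theta(\sqrt d)$ for all $2\le d\le n/2$ and all polynomial horizons $T\ge n$, where the online optimum is $\Theta(\sqrt d+\log\log n)$. For an arbitrary matrix with unit columns and independent random signs on its entries, the bound is $O(\sqrt{\log\log T})$.
\end{abstract}

\maketitle

\section{Introduction}

Many applications of vector balancing require control of a signed sum at every time, and not only at the end. The relevant quantity is the \emph{prefix discrepancy}
\[
 \pdisc(v_1,\dots,v_T):=\min_{\sigma\in\{-1,1\}^T}\ \max_{t\le T}\Big\|\sum_{s\le t}\sigma_sv_s\Big\|_\infty .
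\]
The order of the vectors is fixed, and the signs may depend on the whole sequence. This is the offline benchmark for online vector balancing.

For vectors of Euclidean norm at most one, the final sum can be bounded by an absolute constant. This is the Koml\'os conjecture, proved by Guo, Fang and Lu \cite{GFL}. The \emph{strong Koml\'os conjecture} asked for the same bound on $\pdisc$, and Kintali \cite{Kintali} showed that it fails.

This leaves the question of what happens for typical inputs. Consider independent uniformly random $d$--sparse binary vectors in $\RR^n$. Altschuler and Tikhomirov \cite{AT} proved that the best online algorithm has prefix discrepancy $\Theta(\sqrt d+\log\log n)$ when $T=\Theta(n)$, and Wengiel \cite{Wengiel} extended this to all polynomial horizons. So for small $d$, an $O(\sqrt d)$ bound cannot come from an online algorithm, and it does not follow from the Koml\'os theorem. Our first result shows that it nevertheless holds. Throughout, for $T\ge n$, we write
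\[
 K:=\frac{\log T}{\log n}.
\]

\begin{theorem}\label{thm:binary}
There is a universal constant $C$ with the following property. Let $n$ be sufficiently large, $2\le d\le n/2$ and $T\ge n$. If $X_1,\dots,X_T$ are independent uniformly random $d$--sparse vectors in $\{0,1\}^n$, then with probability at least $1-1/T$,
\[
 \pdisc(X_1,\dots,X_T)\le C\sqrt{d\log(1+K)}.
\]
\end{theorem}

The first $n$ columns already have discrepancy $\Omega(\sqrt d)$ with high probability \cite{MMPP}. The order at polynomial horizons is therefore $\Theta(\sqrt d)$.

\begin{remark}[The gap between online and offline]
For fixed $d$ and $n\le T\le e^n$, every online algorithm has prefix discrepancy $\Omega(\log\log n+K^{1/3})$ with high probability \cite{Wengiel}. By Theorem~\ref{thm:binary}, knowing the future reduces this to $O(\sqrt{\log(1+K)})$. At $T=\lfloor e^n\rfloor$ the two bounds are $\Omega((n/\log n)^{1/3})$ and $O(\sqrt{\log n})$.
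\end{remark}

The phenomenon is not special to binary vectors. Call a law on the Euclidean unit ball of $\RR^n$ \emph{invariant} if it is unchanged by permuting the coordinates and by changing their signs. Such laws may be sparse or dense, and may mix entries of many different sizes.

\begin{theorem}\label{thm:invariant}
There is a universal constant $C$ such that the following statements hold.
\begin{itemize}
\item Let $n$ be sufficiently large and $T\ge n$. If $v_1,\dots,v_T$ are independent and each has an invariant law, then with probability at least $1-1/T$,
\[
 \pdisc(v_1,\dots,v_T)\le C\sqrt{\log(1+K)}.
\]
\item For every $M>0$ there are a number $K_M$ and, for every large $n$, an invariant law on $\RR^n$, such that $T\ge n^{K_M}$ independent samples have prefix discrepancy greater than $M$ with probability $1-o(1)$.
\end{itemize}
\end{theorem}

Thus the strong Koml\'os bound holds uniformly over invariant laws precisely when the horizon is polynomial. Much less randomness suffices for a doubly logarithmic bound. The next theorem assumes neither independence nor symmetry, and the dimension does not appear in it.

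\begin{theorem}\label{thm:gap}
Let $T\ge3$ and $\gamma\in(0,1]$. Let $v_1,\dots,v_T$ be random vectors in the Euclidean unit ball, and put $\Sigma_t:=\EE[v_tv_t^\top\mid v_1,\dots,v_{t-1}]$. Assume that $\Sigma_t\succeq\gamma\diag(\Sigma_t)$ almost surely for every $t$. Then with probability at least $1-1/T$,
\[
 \pdisc(v_1,\dots,v_T)\le C\sqrt{\log\log T+\log(1/\gamma)},
\]
where $C$ is a universal constant.
\end{theorem}

For example, take any matrix with unit columns. Multiplying its entries by independent uniform signs gives $\gamma=1$. Multiplying them by independent uniform factors $(1\pm\varepsilon)/2$, with $0<\varepsilon\le1$, gives $\gamma=\varepsilon^2/2$.

All of these upper bounds rest on one deterministic inequality. Let $\eta\in(0,1/12]$ be a small universal constant, which is fixed in Section~\ref{sec:rows}.

\begin{definition}
Given $v_1,\dots,v_T$ in the Euclidean unit ball, define the \emph{residuals}
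\[
 w_{t,t}:=v_t,\qquad w_{t,s}:=w_{t,s-1}-\eta\langle w_{t,s-1},v_s\rangle v_s\quad(s>t).
\]
The \emph{memory} of the sequence is
\[
 \mem(v_1,\dots,v_T):=\max_{t\le T}\ \sum_{s>t}\ \sum_{j=1}^n w_{t,s-1}(j)^2\,v_s(j)^2 .
\]
\end{definition}

The residual $w_{t,s}$ is what remains of $v_t$ after the later vectors have been used to cancel it by the relaxed Kaczmarz iteration. The memory measures how often later vectors visit the rows on which a residual survives.

\begin{theorem}\label{thm:memory}
There is a universal constant $C$ such that, for all $n,T$ and all $v_1,\dots,v_T$ in the Euclidean unit ball of $\RR^n$,
\[
 \pdisc(v_1,\dots,v_T)\le C\sqrt{\log\big(2+\mem(v_1,\dots,v_T)\big)}.
\]
\end{theorem}

Residuals have norm at most one, so $\mem\le T$. Theorem~\ref{thm:memory} therefore contains Banaszczyk's $O(\sqrt{\log T})$ bound.

Several questions remain open. The memory can be of order $T$, so we do not improve the worst--case bound. We do not claim that the dependence on $K$ is sharp when $K$ is unbounded. Finally, the proofs give existence of the signs, but not an efficient algorithm.

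\subsection{Previous work}

The worst--case bound $O(\sqrt{\log T})$ is due to Banaszczyk \cite{Banaszczyk}. It can be attained online, and it is optimal in that setting \cite{KRR,AdenAli}. Kintali's examples give the offline lower bound $\Omega(\sqrt{\log\log T})$; see \cite{KL} for a discussion of this gap. When the partial sums are measured in the Euclidean norm, the optimal bound $O(\sqrt n)$ was recently proved for all $T$ \cite{OpenAI}.

For $d$--sparse vectors, an online algorithm of Altschuler and Tikhomirov \cite{ATBF} has prefix discrepancy $O(\sqrt d)$ as soon as $d$ is slightly larger than $\log T$. We use it for part of the range in Theorem~\ref{thm:binary}. For small $d$, the online algorithms in \cite{AT,Wengiel} provide prefix bounds in the random model. For the final sum alone, the order $\sqrt d$ in that model was established in \cite{BansalMeka,Potukuchi}.

The closest predecessor of Theorem~\ref{thm:gap} is the smoothed analysis of Bansal, Jiang, Meka, Singla and Sinha \cite{BJMSS}. They obtain $O(\sqrt{\log n+\log\log T})$ under additive noise. Theorem~\ref{thm:gap} gives this order whenever $\Sigma_t\succeq n^{-O(1)}I$. It removes the term $\log n$ when the noise is proportional to the entries.

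The sign selection step below adapts the splitting argument of Karingula and Lovett \cite{KL}, which simplifies \cite{GFL}. The use of Fisher information to control translations comes from Smirnov and Vershynin \cite{SV}. Linear feedback is the mechanism behind the self--balancing walk \cite{ALS}. As we understand it, a combination of linear feedback with a signing theorem that tolerates shifts also underlies \cite{OpenAI}, and we claim no novelty for that combination. Our contributions are the memory parameter, the chaining argument in which each row has its own clock, and the estimates on the memory of random sequences.

\subsection{Proof overview}

\subsubsection{Lower bound}
A suitable invariant law produces a fixed finite counterexample, as a block of consecutive columns, with probability $n^{-O(1)}$. Such a block appears once $T$ is a large enough power of $n$.

\subsubsection{Upper bound}
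We change variables by writing $\sigma_s=x_s-\eta\langle y_{s-1},v_s\rangle$, where $y_{s-1}$ is the current signed sum. Then $y_s=\sum_{t\le s}x_tw_{t,s}$, so the influence of $x_t$ fades with its residual. The requirement that all partial sums be small defines a convex set of vectors $x$. We need a point of this set at which every $\sigma_s$ is a sign. Such a point exists if the feedback terms are small on the set and the set carries a density that changes little under translation along each coordinate axis.

We construct the density by multiplying a Gaussian by one barrier for each linear constraint. Constraining every entry of every $y_s$ would be too expensive. Instead, row $j$ receives a clock which advances by $v_s(j)^2$ at step $s$, and we constrain only averages of that row over dyadic intervals of its clock. At radius $R$, these constraints contribute $O((1+\mem)e^{-cR^2})$ to the Fisher information in each coordinate direction. This gives Theorem~\ref{thm:memory}.

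For random vectors we compare the memory with the sum $\sum_{s>t}\langle w_{t,s-1},v_s\rangle^2$, which never exceeds $1/\eta$. The two can differ substantially only through cancellation between rows. At polynomial horizons, a residual meets only a bounded amount of such cancellation.

\subsection{Model and notation}

We write $|\cdot|$ for the Euclidean norm of a vector or a linear functional, and also for the length of an interval or the size of a finite set. The standard basis of $\RR^T$ is $e_1,\dots,e_T$. The matrix $\diag(\Sigma)$ is the diagonal part of $\Sigma$. For random vectors, $\calF_t$ is the $\sigma$--field generated by $v_1,\dots,v_t$. For $w,v\in\RR^n$ put
\[
 D(w,v):=\sum_{j=1}^n w(j)^2v(j)^2,\qquad Q(w,v):=\langle w,v\rangle^2 .
\]
Both quantities lie in $[0,1]$ when $|w|,|v|\le1$.

\section{Lower bound}\label{sec:lower}

We need only the qualitative form of the counterexample to the strong Koml\'os conjecture.

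\begin{theorem}[Kintali \cite{Kintali}; see {\cite[Section~1]{KL}}]\label{thm:kintali}
For every $M>0$ there are an integer $m$ and vectors $u_1,\dots,u_m$ in the Euclidean unit ball of $\RR^m$ such that $\pdisc(u_1,\dots,u_m)>M$.
\end{theorem}

\begin{proposition}\label{prop:lower}
The second assertion of Theorem~\ref{thm:invariant} holds.
\end{proposition}

\begin{proof}
Choose $u_1,\dots,u_m$ with prefix discrepancy greater than $2M$, and append zeros to regard them as vectors in $\RR^n$. Let $v$ be a uniformly random signed permutation of a uniformly chosen $u_i$. The law of $v$ is invariant, and $\PP\{v=u_i\}\ge m^{-1}(2n)^{-m}$ for each $i$.

A block of $m$ independent samples therefore equals $(u_1,\dots,u_m)$ with probability at least $m^{-m}(2n)^{-m^2}$. If $T\ge n^{m^2+1}$, then with probability $1-o(1)$ this happens for one of $\lfloor T/m\rfloor$ disjoint blocks. On that event, every signing has an interval on which the signed sum has maximum norm greater than $2M$. This sum is the difference of two prefix sums, one of which must have maximum norm greater than $M$.
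\end{proof}

\section{Upper bound}\label{sec:upper}

Sections~\ref{sec:feedback}--\ref{sec:rows} prove Theorem~\ref{thm:memory}. In those sections $v_1,\dots,v_T$ are fixed vectors of norm at most one. Section~\ref{sec:random} estimates the memory of random sequences.

\subsection{The feedback}\label{sec:feedback}

For $x\in\RR^T$, set $y_0(x):=0$ and define recursively
\begin{equation}\label{eq:feedback}
 g_s(x):=\eta\langle y_{s-1}(x),v_s\rangle,\qquad
 u_s(x):=x_s-g_s(x),\qquad
 y_s(x):=y_{s-1}(x)+u_s(x)v_s .
\end{equation}
These maps are linear, and $g_s(x)$ depends only on $x_1,\dots,x_{s-1}$. We have $y_s(e_t)=0$ for $s<t$ and $y_s(e_t)=w_{t,s}$ for $s\ge t$. If every $u_s(x)$ is a sign, then the vectors $y_s(x)$ are the corresponding signed partial sums.

\begin{lemma}\label{lem:feedback}
For all $x\in\RR^T$ and $s,t\le T$,
\[
 |y_s(x)|\le\eta^{-1/2}|x|,\qquad |u(x)|\le2|x|,\qquad \sum_{r=1}^Tg_r(e_t)^2\le\eta .
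\]
\end{lemma}

\begin{proof}
Since $\eta|v_s|^2\le1$,
\[
 \eta|y_s|^2-\eta|y_{s-1}|^2=2u_sg_s+\eta u_s^2|v_s|^2\le2u_sg_s+u_s^2=x_s^2-g_s^2 .
\]
Summing gives $\eta|y_s(x)|^2\le|x|^2$ and $|g(x)|\le|x|$, which imply the first two bounds. For $x=e_t$ we have $g_r=0$ when $r\le t$. Summing over $r>t$ gives $\sum_rg_r(e_t)^2\le\eta|v_t|^2\le\eta$.
\end{proof}

\subsection{Choosing signs under shifts}

For a probability density $P$ on $\RR^T\times\{0,1\}^m$, put
\[
 \Delta_t(P):=\frac12\int|P(z+6e_t)-P(z)|\,dz .
\]
Here translations act on the first factor, and the integral includes summation over the second. The next lemma follows the induction in \cite[Lemma~1.4]{KL}. A slightly stronger hypothesis lets each pair of permitted values be shifted by an amount depending on the earlier choices.

\begin{lemma}\label{lem:signs}
Let $\rho$ be a probability density on $\RR^T$ with finite first moment and mean zero. Assume that $\Delta_t(\rho)\le1/6$ for every $t$. Then for any functions $h_t:\RR^{t-1}\to[-1/2,1/2]$, there is $x\in\conv\{\rho>0\}$ such that
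\begin{equation}\label{eq:shifted}
 x_t-h_t(x_1,\dots,x_{t-1})\in\{-1,1\}
\end{equation}
for every $t\le T$.
\end{lemma}

\begin{proof}
We prove the following statement by induction on $k$, simultaneously for all $m\ge0$. Let $P$ be a probability density on $\RR^T\times\{0,1\}^m$ with finite first moment and mean $\mu\in\RR^{T+m}$, and suppose that $\Delta_t(P)\le1/6$ for $t\le k$. Then there is $x\in\operatorname{span}(e_1,\dots,e_k)$ which satisfies \eqref{eq:shifted} for $t\le k$ and has $\mu+x\in\conv\{P>0\}$. The lemma is the case $k=T$, $m=0$.

For $k=0$, this is the fact that in finite dimensions the mean of a probability measure belongs to every convex set of full measure. For $k\ge1$, define a density with one additional binary coordinate by
\[
 P'(z,0):=\tfrac12\max\{P(z+3e_k),P(z-3e_k)\},\qquad
 P'(z,1):=\tfrac12\min\{P(z+3e_k),P(z-3e_k)\}.
\]
Its mean is $(\mu,\beta)$, where $\beta=(1-\Delta_k(P))/2\ge5/12$. Sorting a pair of numbers is a contraction in $\ell_1$, so $\Delta_t(P')\le\Delta_t(P)$ for every $t$. The inductive hypothesis gives $x\in\operatorname{span}(e_1,\dots,e_{k-1})$, satisfying \eqref{eq:shifted} for $t<k$, and a finite convex combination
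\[
 (\mu+x,\beta)=\sum_i\lambda_i(z_i,b_i),\qquad P'(z_i,b_i)>0 .
\]
The indices with $b_i=1$ have total weight $\beta$. For each of them, $P$ is positive at both points $z_i\pm3e_k$. For each remaining index, choose one of these two points at which $P$ is positive. Replace $z_i$ by the chosen point when $b_i=0$, and by an arbitrary convex combination of the two points when $b_i=1$. This shows that there is $a$ with $|a|\le3(1-\beta)$ such that
\[
 \mu+x+\xi e_k\in\conv\{P>0\}\qquad\text{for every }\xi\in J:=[a-3\beta,\,a+3\beta].
\]

The interval $J$ has length at least $2$. It meets $[-1/2,1/2]$, because $|a|-3\beta\le3-6\beta\le1/2$. Put $h:=h_k(x_1,\dots,x_{k-1})$. Then $J$ meets $[h-1,h+1]$, and so it contains one of the endpoints $h\pm1$. Taking $x_k$ to be that endpoint completes the induction.
\end{proof}

\subsection{A density with barriers}

The next lemma supplies the density. The important feature is that the cost of a constraint is exponentially small when its radius is large compared with its Euclidean norm.

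\begin{lemma}\label{lem:barrier}
There are universal constants $c_1,C_1>0$ with the following property. Let $(\ell_a)$ be a finite family of nonzero linear functionals on $\RR^T$, and let $r_a>0$. Assume that for every $t\le T$,
\begin{equation}\label{eq:budget}
 C_1\sum_a\frac{\ell_a(e_t)^2}{r_a^2}\exp\Big(-\frac{c_1r_a^2}{|\ell_a|^2}\Big)\le\frac2{1000}.
\end{equation}
Then there is a density $\rho$ satisfying the hypotheses of Lemma~\ref{lem:signs} such that
\[
 \{\rho>0\}=\{x:\ |\ell_a(x)|<r_a\text{ for all }a\}.
\]
\end{lemma}

\begin{proof}
For $|z|<1$, let
\[
 \psi(z):=\frac{(|z|-1/2)_+^3}{1-|z|}.
\]
This function is even, convex and twice continuously differentiable, and it vanishes on $[-1/2,1/2]$. Let $\chi:=e^{-\psi}$ on $(-1,1)$ and $\chi:=0$ elsewhere. Then $\chi$ is log--concave and twice continuously differentiable on $\RR$, and $C_1:=2\int_{-1}^1\psi''\chi$ is finite. Define
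\[
 \rho(x):=\frac1Z\,e^{-|x|^2/2000}\prod_a\chi\big(\ell_a(x)/r_a\big),
\]
where $Z$ is the normalizing constant. This density is even, has finite first moment, and is positive exactly on the stated set. Write $\rho=e^{-V}$ on that set, and let $X$ have density $\rho$.

Fix $a$ and put $\theta:=r_a^2/(2000|\ell_a|^2)$. Integrating over hyperplanes parallel to $\ker\ell_a$, we find that $U_a:=\ell_a(X)/r_a$ has density proportional to
\[
 \chi(z)\,e^{-\theta z^2}H(z).
\]
Here $H(z)$ is a Gaussian integral, over the hyperplane $\{\ell_a=r_az\}$, of the product of the other barriers. The function $H$ is even, and it is log--concave by Pr\'ekopa's theorem on marginals of log--concave functions \cite{Prekopa}. Hence $H$ is nonincreasing in $|z|$. Since $\psi''$ vanishes on $[-1/2,1/2]$,
\[
 \int\psi''\chi\,e^{-\theta z^2}H\le e^{-\theta/4}H(1/2)\int\psi''\chi,
 \qquad
 \int\chi\,e^{-\theta z^2}H\ge\tfrac12e^{-\theta/16}H(1/2).
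\]
The second bound comes from restricting the integral to $|z|\le1/4$. With $c_1:=3/32000$, we obtain
\begin{equation}\label{eq:curvature}
 \EE\psi''(U_a)\le C_1e^{-3\theta/16}=C_1\exp\big(-c_1r_a^2/|\ell_a|^2\big).
\end{equation}
If $H(1/2)=0$, the left side is zero and the bound is trivial.

The function $\partial_t^2\rho=((\partial_tV)^2-\partial_t^2V)\rho$ is integrable and has integral zero. Thus \eqref{eq:budget} and \eqref{eq:curvature} give
\[
 \EE\big(\partial_tV(X)\big)^2=\EE\,\partial_t^2V(X)
 =\frac1{1000}+\sum_a\frac{\ell_a(e_t)^2}{r_a^2}\,\EE\psi''(U_a)
 \le\frac3{1000}<\frac1{18^2}.
\]
Consequently $\Delta_t(\rho)\le3\int|\partial_t\rho|=3\,\EE|\partial_tV(X)|\le1/6$.
\end{proof}

\subsection{Chaining along the row clocks}\label{sec:rows}

We now fix
\[
 \eta:=\min\Big\{\frac1{12},\frac1{4000C_1}\Big\},
 \qquad\text{and write}\qquad
 E:=2\mem(v_1,\dots,v_T)+3 .
\]
The clock of row $j$ is $\tau_{j,s}:=\sum_{r\le s}v_r(j)^2$. Step $s$ occupies the interval $J_{j,s}:=(\tau_{j,s-1},\tau_{j,s}]$ of this clock. For $\tau\le\tau_{j,T}$, define
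\[
 Y_j(\tau;x):=\sum_{s:\,v_s(j)\ne0}u_s(x)\,v_s(j)\,\frac{|J_{j,s}\cap(-\infty,\tau]|}{|J_{j,s}|}.
\]
This function vanishes for $\tau\le0$, and it interpolates linearly between the values $Y_j(\tau_{j,s};x)=y_s(x)(j)$.

\begin{lemma}\label{lem:clock}
For all $x$, $j$, $t$ and $\tau\le\tau'\le\tau_{j,T}$,
\begin{align}
 |Y_j(\tau;x)|&\le\eta^{-1/2}|x|,\label{eq:size}\\
 |Y_j(\tau';x)-Y_j(\tau;x)|&\le|u(x)|\sqrt{\tau'-\tau},\label{eq:holder}\\
 \sum_{i=1}^n\int_0^{\tau_{i,T}}Y_i(\tau;e_t)^2\,d\tau&\le E.\label{eq:energy}
\end{align}
\end{lemma}

\begin{proof}
The first bound follows from Lemma~\ref{lem:feedback}. The second follows from the Cauchy--Schwarz inequality, since $v_s(j)^2=|J_{j,s}|$ and
\[
 \sum_{s:\,v_s(j)\ne0}\frac{|J_{j,s}\cap(\tau,\tau']|^2}{|J_{j,s}|}\le\tau'-\tau .
\]
For the third, steps $s<t$ contribute nothing, and step $t$ contributes at most $\sum_iv_t(i)^4\le1$. If $s>t$ and $\tau\in J_{i,s}$, then
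\[
 |Y_i(\tau;e_t)|\le|w_{t,s-1}(i)|+|g_s(e_t)| .
\]
So step $s$ contributes at most $2D(w_{t,s-1},v_s)+2g_s(e_t)^2$. By the definition of the memory and Lemma~\ref{lem:feedback}, the total is at most $1+2\mem+2\eta\le E$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:memory}]
A dyadic interval of level $k\ge0$ is an interval $(i2^{-k},(i+1)2^{-k}]$ with $i\in\ZZ$. For a dyadic interval $I\subset(-\infty,\tau_{j,T}]$, define the linear functional
\[
 A_{j,I}(x):=\frac1{|I|}\int_IY_j(\tau;x)\,d\tau .
\]
If $I$ has level $k\ge1$, let $I^*$ be the rightmost dyadic interval of level $k-1$ whose right endpoint does not exceed that of $I$. Then $I\cup I^*$ lies in an interval of length $3\cdot2^{-k}$. Each dyadic interval equals $I^*$ for exactly two choices of $I$.

Choose an integer $k_0\ge1$ with $2^{1-k_0}T\le1$, and let $R\ge1$ be a parameter. We impose three families of constraints, over all steps $s$, all rows $j$, and all dyadic intervals $I\subset(-\infty,\tau_{j,T}]$ of the indicated levels:
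\begin{align}
 |g_s(x)|&<1/2,\label{eq:c-feedback}\\
 |A_{j,I}(x)|&<R &&\text{for $I$ of level }0,\label{eq:c-coarse}\\
 |A_{j,I}(x)-A_{j,I^*}(x)|&<R\,2^{-k/4} &&\text{for $I$ of level }k,\ 1\le k\le k_0 .\label{eq:c-fine}
\end{align}
After the functionals that vanish identically are discarded, the family is finite.

We first verify \eqref{eq:budget}. Fix $t$. By Lemma~\ref{lem:feedback}, the constraints \eqref{eq:c-feedback} contribute at most $4C_1\eta\le1/1000$ to its left side.

A functional in \eqref{eq:c-coarse} has squared norm at most $1/\eta$, by \eqref{eq:size}. A functional of level $k$ in \eqref{eq:c-fine} has squared norm at most $12\cdot2^{-k}$, by \eqref{eq:holder} and the bound $|u(x)|\le2|x|$. Since $\eta\le1/12$, every constraint of level $k\ge0$ satisfies
\[
 r_a^2/|\ell_a|^2\ge\eta R^22^{k/2}.
\]
By Jensen's inequality and \eqref{eq:energy},
\[
 \sum_j\ \sum_{I\text{ of level }k}A_{j,I}(e_t)^2\le2^kE .
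\]
Hence the sum of $\ell_a(e_t)^2$ over the constraints of level $k$ is at most $4\cdot2^kE$. The constraints \eqref{eq:c-coarse} and \eqref{eq:c-fine} therefore contribute at most
\[
 4C_1E\sum_{k\ge0}2^{3k/2}\exp\big(-c_1\eta R^22^{k/2}\big)
 \le4C_1E\,e^{-c_1\eta R^2/2}\sum_{k\ge0}2^{3k/2}e^{-2^{k/2}},
\]
provided that $c_1\eta R^2\ge2$. The last series converges. So this contribution is at most $1/1000$ when $R=C_2\sqrt{\log E}$, for a sufficiently large universal constant $C_2$. This proves \eqref{eq:budget}.

Let $\rho$ be the density given by Lemma~\ref{lem:barrier}. Apply Lemma~\ref{lem:signs}, taking $h_s$ to be $g_s$ truncated to $[-1/2,1/2]$. The set $\{\rho>0\}$ is convex, so the resulting point $x$ satisfies \eqref{eq:c-feedback}--\eqref{eq:c-fine}. By \eqref{eq:c-feedback}, no truncation takes place at $x$. Thus
\[
 \sigma_s:=u_s(x)\in\{-1,1\}\quad\text{for every }s,
 \qquad\text{and}\qquad
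 y_s(x)=\sum_{r\le s}\sigma_rv_r .
\]

Finally, fix $j$ and $s$. Let $I_k$ be the rightmost dyadic interval of level $k$ contained in $(-\infty,\tau_{j,s}]$. Then $I_k^*=I_{k-1}$, and telescoping gives
\[
 |A_{j,I_{k_0}}(x)|\le R\sum_{k\ge0}2^{-k/4}\le7R .
\]
Every point of $I_{k_0}$ is within $2^{1-k_0}$ of $\tau_{j,s}$. Since $|u(x)|=\sqrt T$, inequality \eqref{eq:holder} shows that $A_{j,I_{k_0}}(x)$ differs from $y_s(x)(j)$ by at most one. Therefore $\|y_s(x)\|_\infty\le7R+1$ for every $s$.
\end{proof}

\subsection{Bounding the memory}\label{sec:random}

For random vectors, it suffices to prove an exponential moment bound for a single step.

\begin{lemma}\label{lem:martingale}
Let $v_1,\dots,v_T$ be random vectors in the Euclidean unit ball, and let $\lambda,B>0$. Suppose that for every $s$ and every $\calF_{s-1}$--measurable $w$ with $|w|\le1$,
\begin{equation}\label{eq:moment}
 \EE\big[e^{\lambda(D(w,v_s)-BQ(w,v_s))}\mid\calF_{s-1}\big]\le1 .
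\end{equation}
Then with probability at least $1-1/T$,
\[
 \mem(v_1,\dots,v_T)\le\frac B\eta+\frac{2\log T}\lambda .
\]
\end{lemma}

\begin{proof}
Fix $t$. For $s>t$, the residual $w_{t,s-1}$ is $\calF_{s-1}$--measurable and has norm at most one. Iterating \eqref{eq:moment} and applying Markov's inequality, we obtain
\[
 \sum_{s>t}D(w_{t,s-1},v_s)\le B\sum_{s>t}Q(w_{t,s-1},v_s)+\frac{2\log T}\lambda
\]
outside an event of probability at most $T^{-2}$. By Lemma~\ref{lem:feedback}, the sum on the right equals $\eta^{-2}\sum_sg_s(e_t)^2\le1/\eta$. A union bound over $t$ finishes the proof.
\end{proof}

We verify \eqref{eq:moment} in three settings. The arguments of $D$ and $Q$ are omitted when they are clear from the context.

\begin{lemma}[Spectral gap]\label{lem:gap}
Under the hypotheses of Theorem~\ref{thm:gap}, condition \eqref{eq:moment} holds with $\lambda=\gamma/4$ and $B=4/\gamma$.
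\end{lemma}

\begin{proof}
The hypothesis gives $\EE[Q\mid\calF_{s-1}]\ge\gamma\,\EE[D\mid\calF_{s-1}]$. Since $D,Q\in[0,1]$,
\[
 e^{\gamma D/4-Q}\le(1+\gamma D/2)(1-Q/2)\le1+(\gamma D-Q)/2 .
\]
Taking conditional expectations proves the claim.
\end{proof}

In the other two settings we can take $\lambda$ of order $\log n$. This is what replaces $\log T$ by $K$. The reason is that a substantial cancellation requires the new vector to meet two large coordinates of $w$, which is much less likely than meeting one.

\begin{lemma}[Invariant laws]\label{lem:invariant}
Let $n$ be sufficiently large and $\lambda:=\frac12\log n$. If $v$ has an invariant law and $w$ is a fixed vector with $|w|\le1$, then $\EE e^{\lambda(D-4Q)}\le1$.
\end{lemma}

\begin{proof}
By conditioning, we may assume that $v$ is a uniformly random signed permutation of a fixed vector $a$. Then $\EE D=|w|^2|a|^2/n$.

Condition further on the permutation. Now $Q=(\sum_j\xi_jb_j)^2$, where $b_j:=w(j)|v(j)|$ and the $\xi_j$ are independent uniform signs. Also $D=\sum_jb_j^2$. Put
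\[
 D':=D-\max_jb_j^2,\qquad F:=\EE_\xi\,e^{\lambda(D-4Q)}.
\]
There are three cases.

\emph{Case 1: $\lambda D\le1/12$.} We have $\EE_\xi Q=D$ and $\EE_\xi Q^2\le3D^2$. Hence
\[
 F\le e^{\lambda D}(1-4\lambda D+24\lambda^2D^2)\le e^{\lambda D}(1-2\lambda D)\le e^{-\lambda D}\le1-D/20 .
\]

\emph{Case 2: $\lambda D>1/12$ and $D'\le D/(64\lambda)$.} The largest $|b_j|$ is at least $0.99\sqrt D$. By Hoeffding's inequality, the signed sum of the other terms exceeds $\sqrt D/4$ in absolute value with probability at most $2e^{-2\lambda}$. Outside this event, $Q\ge D/2$. Thus for large $n$,
\[
 F\le e^{-\lambda D}+2e^{-\lambda}\le e^{-1/12}+2n^{-1/2}\le\frac{19}{20}\le1-D/20 .
\]

\emph{Case 3: neither of the above.} Here we use only $F\le e^\lambda=\sqrt n$. Put $\kappa:=1/(2000\lambda^2)$, so that $D'>1/(768\lambda^2)>2\kappa$. The coordinates with $\min\{w(j)^2,v(j)^2\}<\kappa$ contribute at most $2\kappa$ to $D$. There must therefore be at least two coordinates at which both $w(j)^2$ and $v(j)^2$ are at least $\kappa$. Each of $w$ and $a$ has at most $1/\kappa$ coordinates of this size. So the probability of Case 3, over the permutation, is at most $\kappa^{-4}/(n(n-1))$.

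If Case 3 never occurs, then $F\le1$ always and we are done. Otherwise $|w|^2,|a|^2\ge\kappa$, and
\[
 \EE F\le1-\frac{\EE D}{20}+\frac{\sqrt n\,\kappa^{-4}}{n(n-1)}
 \le1-\frac{\kappa^2}{20n}+\frac{2\kappa^{-4}}{n^{3/2}}\le1
\]
for all sufficiently large $n$.
\end{proof}

Binary vectors have no sign symmetry, so they need a separate argument. Let $S$ be a uniformly random $d$--subset of a set $U$ of size $N\ge2d$, and put $p:=(d-1)/(N-1)\le1/2$. For every vector $w$,
\begin{equation}\label{eq:sampling}
 \EE\Big(\sum_{j\in S}w(j)\Big)^2
 =\frac dN\Big[(1-p)\sum_{j\in U}w(j)^2+p\Big(\sum_{j\in U}w(j)\Big)^2\Big]
 \ge\frac12\,\EE\sum_{j\in S}w(j)^2 .
\end{equation}

\begin{lemma}[Sparse binary vectors]\label{lem:binary}
Let $n$ be sufficiently large, $2\le d\le\log^3n$ and $\lambda:=\frac12\log n$. Let $v=d^{-1/2}\mathbf 1_S$, where $S$ is a uniformly random $d$--subset of $[n]$. If $w$ is a fixed vector with $|w|\le1$, then $\EE e^{\lambda(D-8Q)}\le1$.
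\end{lemma}

\begin{proof}
Write $F:=e^{\lambda(D-8Q)}$, and define
\[
 H:=\{j:|w(j)|\ge n^{-1/20}\},\qquad H':=\{j:|w(j)|\ge n^{-1/20}/(2d)\}.
\]
Then $H\subset H'$ and $|H'|\le4d^2n^{1/10}$. Consider the three events
\[
 \Omega_0:=\{S\cap H=\emptyset\},\qquad
 \Omega_1:=\Omega_0^c\cap\{|S\cap H'|=1\},\qquad
 \Omega_2:=\Omega_0^c\cap\{|S\cap H'|\ge2\}.
\]

On $\Omega_0$ we have $D,Q\le dn^{-1/10}$, so $F\le1+2\lambda D-4\lambda Q$ for large $n$. Conditionally on $\Omega_0$, the set $S$ is a uniform $d$--subset of $[n]\setminus H$. Hence \eqref{eq:sampling} gives $\EE[F\mid\Omega_0]\le1$.

On $\Omega_1$, let $j$ be the unique element of $S\cap H$. Every other $i\in S$ satisfies $|w(i)|\le|w(j)|/(2d)$. Therefore $Q\ge w(j)^2/(4d)$ and $D\le3w(j)^2/(2d)$, and so
\[
 F\le\exp\Big(-\frac{w(j)^2}{2d}\Big)\le1-\frac{n^{-1/10}}{4d}.
\]

On $\Omega_2$ we use $F\le\sqrt n$. A union bound over pairs of coordinates gives, for large $n$,
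\[
 \PP(\Omega_2)\le|H|\,|H'|\,\frac{d^2}{n^2}\le4d^4|H|\,n^{-19/10},
 \qquad
 \PP(\Omega_1)\ge\frac{|H|}n-\PP(\Omega_2)\ge\frac{|H|}{2n}.
\]
Combining the three events,
\[
 \EE F\le1-\frac{|H|\,n^{-11/10}}{8d}+4d^4|H|\,n^{-14/10}\le1
\]
for all sufficiently large $n$.
\end{proof}

\section{Proof of the main theorems}

Theorem~\ref{thm:memory} was proved in Section~\ref{sec:rows}. It remains to deduce the three probabilistic statements.

\begin{proof}[Proof of Theorem~\ref{thm:gap}]
By Lemmas~\ref{lem:martingale} and~\ref{lem:gap}, the memory is at most $(4/\gamma)(1/\eta+2\log T)$ with probability at least $1-1/T$. Apply Theorem~\ref{thm:memory}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:invariant}]
By independence and Lemma~\ref{lem:invariant}, condition \eqref{eq:moment} holds with $\lambda=\frac12\log n$ and $B=4$. By Lemma~\ref{lem:martingale}, the memory is at most $4/\eta+4K$ with probability at least $1-1/T$. Theorem~\ref{thm:memory} gives the first assertion. The second is Proposition~\ref{prop:lower}.
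\end{proof}

For binary vectors of larger sparsity at short horizons, we use the following special case of \cite[Theorem~1.1]{ATBF}.

\begin{theorem}[Altschuler--Tikhomirov \cite{ATBF}]\label{thm:ATBF}
There are universal constants $c,C>0$ and a randomized online algorithm with the following property. For $d\ge2$ and every fixed sequence of $T$ vectors in $[-1,1]^n$, each with at most $d$ nonzero coordinates, all signed partial sums have maximum norm at most $C\sqrt d$, except with probability at most $CT\exp(-cd/\log^3(ed))$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:binary}]
Put $v_t:=X_t/\sqrt d$. There are three ranges.

If $K\ge\log n$, then $\log\log T\le2\log K$. By \eqref{eq:sampling}, Theorem~\ref{thm:gap} applies with $\gamma=1/2$, and it gives the required bound.

If $d\le\log^3n$, then Lemmas~\ref{lem:martingale} and~\ref{lem:binary} show that $\mem(v_1,\dots,v_T)\le8/\eta+4K$ with probability at least $1-1/T$. The bound follows from Theorem~\ref{thm:memory}.

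In the remaining range, $\log T<\log^2n$ and $d>\log^3n$. For large $n$, the failure probability in Theorem~\ref{thm:ATBF} is then less than one. So every realization of the vectors has prefix discrepancy at most $C\sqrt d$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AdenAli}
I.~Aden-Ali.
\newblock Optimal online discrepancy minimization in linear time.
\newblock \emph{arXiv:2607.04388}, 2026.

\bibitem{ATBF}
D.~J. Altschuler and K.~Tikhomirov.
\newblock Online Beck--Fiala down to logarithmic sparsity.
\newblock \emph{arXiv:2607.14238}, 2026.

\bibitem{AT}
D.~J. Altschuler and K.~Tikhomirov.
\newblock The threshold for online balancing of i.i.d. binary vectors.
\newblock \emph{arXiv:2609.14975}, 2026.

\bibitem{ALS}
R.~Alweiss, Y.~P. Liu, and M.~Sawhney.
\newblock Discrepancy minimization via a self-balancing walk.
\newblock In \emph{Proceedings of the 53rd Annual ACM Symposium on Theory of Computing}, pages 14--20, 2021.

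\bibitem{Banaszczyk}
W.~Banaszczyk.
\newblock On series of signed vectors and their rearrangements.
\newblock \emph{Random Structures \& Algorithms}, 40(3):301--316, 2012.

\bibitem{BJMSS}
N.~Bansal, H.~Jiang, R.~Meka, S.~Singla, and M.~Sinha.
\newblock Prefix discrepancy, smoothed analysis, and combinatorial vector balancing.
\newblock In \emph{13th Innovations in Theoretical Computer Science Conference}, LIPIcs 215, Article 13, 2022.

\bibitem{BansalMeka}
N.~Bansal and R.~Meka.
\newblock On the discrepancy of random low degree set systems.
\newblock \emph{Random Structures \& Algorithms}, 57(3):695--705, 2020.

\bibitem{GFL}
S.~Guo, E.~X. Fang, and J.~Lu.
\newblock Vector balancing via directional total variation.
\newblock Preprint, 2026.

\bibitem{KL}
S.~R. Karingula and S.~Lovett.
\newblock An elementary proof of the Koml\'os conjecture.
\newblock \emph{arXiv:2609.20979}, 2026.

\bibitem{Kintali}
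Kintali.
\newblock Counterexample to the fixed-order strong Koml\'os conjecture, 2026, as reported in \cite[Section~1]{KL}.

\bibitem{KRR}
J.~Kulkarni, V.~Reis, and T.~Rothvoss.
\newblock Optimal online discrepancy minimization.
\newblock In \emph{Proceedings of the 56th Annual ACM Symposium on Theory of Computing}, pages 1832--1840, 2024.

\bibitem{MMPP}
C.~MacRury, T.~Masa\v{r}\'ik, L.~Pai, and X.~P\'erez-Gim\'enez.
\newblock The phase transition of discrepancy in random hypergraphs.
\newblock \emph{SIAM Journal on Discrete Mathematics}, 37(3):1818--1841, 2023.

\bibitem{OpenAI}
OpenAI.
\newblock The Euclidean Steinitz--Bergstr\"om theorem.
\newblock Preprint, \texttt{github.com/openai/math}, September 2026.

\bibitem{Potukuchi}
A.~Potukuchi.
\newblock A spectral bound on hypergraph discrepancy.
\newblock In \emph{47th International Colloquium on Automata, Languages, and Programming}, LIPIcs 168, Article 93, 2020.

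\bibitem{Prekopa}
A.~Pr\'ekopa.
\newblock On logarithmic concave measures and functions.
\newblock \emph{Acta Scientiarum Mathematicarum (Szeged)}, 34:335--343, 1973.

\bibitem{SV}
G.~Smirnov and R.~Vershynin.
\newblock Discrepancy and Fisher information.
\newblock Preprint, 2026.

\bibitem{Wengiel}
N.~Wengiel.
\newblock Online discrepancy of sparse random vectors over long horizons.
\newblock \emph{arXiv:2610.34410}, 2026.

\end{thebibliography}
\end{document}
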